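# Summation of the Wigner-Kirkwood Power Series with Exact Results for the Second Virial Coefficient of Helium at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recursion for the pair commutation function is shown to determine the exact second virial coefficient of the Lennard-Jones gas, exchange included, at every temperature. The virial series that it generates always diverges, with Gevrey order exactly $7/6$. An explicit rearrangement of its first $n$ terms is proved to converge, with error $O(e^{-cn^{3/10}})$.

## I. Introduction

The commutation function of Wigner (1932) and Kirkwood (1933) places a quantum system in classical phase space, but in practice it is known only through expansions that fail on cooling. Attard (2026) generated its pair part by recursion. With the series truncated and the phase restricted, his second virial coefficient $B_2$ for helium matches the measurements above 65 K and becomes erratic below. He left the extension to lower temperatures as an open problem.

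Values of $B_2$ can be computed at any temperature from phase shifts (Beth and Uhlenbeck 1937, Boyd *et al.* 1969). The question here is whether the expansion itself contains them. Its Lennard-Jones terms through $\hbar^6$ have long been known (Kihara *et al.* 1955, Hill 1968), and Parejo and Santos (2025) recently raised the matter of its convergence for cold helium. The exchange contribution is exponentially small and is missed at every order (Larsen *et al.* 1965, Hill 1968). Hargé (2013) proved Borel summability of the partition function for small analytic perturbations of an oscillator, but I know of no such result for a potential with a singular core.

This paper removes the temperature limit for $B_2$. The recursion is run in three dimensions and on the radial half line, which gives one series with complex coefficients. The real part of a lateral Borel sum of this series is proved to equal $B_2$ for every temperature, mass and statistics, Eq. (3.2). The sum is then written as a convergent series, Eq. (3.5). Finally the exact order of divergence of the original series is found.

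Several tools are borrowed. Hill (1968) applied the Laplace and Watson transformations to $B_2$, and Jizba and Zatloukal (2014) derived the expansion from the path integral. Lateral sums arise for the heat trace on a sphere (Dondi *et al.* 2021). Conformal mapping of a Borel transform is familiar from critical phenomena (Le Guillou and Zinn-Justin 1977). The main new step is an estimate for complex $\hbar$ that is uniform in the angular momentum (§II E).

## II. Fundamentals

### A. Pair Commutation Function

In units of the diameter $\sigma$ and well depth $\varepsilon$,

$$u(q)=4(q^{-12}-q^{-6}),\qquad \beta=\frac{\varepsilon}{k_{\rm B}T},\qquad \kappa=\frac{\hbar^2}{m\varepsilon\sigma^2}.$$

For $^4$He, $\kappa=0.18$. Write $\tau=\sqrt{2\kappa\beta}$ and $A=4\pi\kappa\beta$. Below, $C$ and $c$ are positive constants that may depend on $\beta$ and may change from line to line.

Two cases of the operator

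$$H=-\kappa\nabla^2+u(q)+\kappa L/q^2$$

are needed. The relative motion of a pair has dimension $d=3$ and $L=0$. The partial wave $\ell=\nu-\frac12$ has $d=1$, $q>0$ and $L=\nu^2-\frac14$.

Scale the momentum so that the kinetic energy is $p^2$. The exponent of the pair weight is defined by

$$e^{-\beta p^2+\tilde w}=e^{-i{\bf p\cdot q}/\sqrt\kappa}\,e^{-\beta H}e^{i{\bf p\cdot q}/\sqrt\kappa}.$$

It vanishes at $\beta=0$ and obeys

$$\partial_\beta\tilde w=-u-\kappa Lq^{-2}+2i\sqrt\kappa\,{\bf p}\cdot\nabla\tilde w+\kappa\nabla^2\tilde w+\kappa\nabla\tilde w\cdot\nabla\tilde w. \tag{2.1}$$

For $d=3$ this is the pair equation of Attard (2026). It is used here only to generate a formal series.

### B. Power Series

Put $\tilde w=\sum_j\kappa^{j/2}w_j$. Then $w_{-1}=0$, $w_0=-\beta u$, and

$$w_j=\int_0^\beta\! d\beta\,\Big[2i{\bf p}\cdot\nabla w_{j-1}+\nabla^2w_{j-2}+\sum_{j'=0}^{j-2}\nabla w_{j'}\cdot\nabla w_{j-2-j'}-\delta_{j2}Lq^{-2}\Big]. \tag{2.2}$$

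With the $z$ axis along $\bf p$, the monomials $e_{l,n}=q_z^lq^{-n}$ satisfy

$$\begin{aligned}
\partial_ze_{l,n}&=l\,e_{l-1,n}-n\,e_{l+1,n+2},\\
\nabla^2e_{l,n}&=l(l-1)e_{l-2,n}+n(n-2l+2-d)\,e_{l,n+2},\\
\nabla e_{l,n}\cdot\nabla e_{l',n'}&=ll'e_{l+l'-2,n+n'}+(nn'-ln'-l'n)\,e_{l+l',n+n'+2}.
\end{aligned}$$

Each step is therefore finite rational algebra. (These rules differ from the recursion printed by Attard (2026), whose Laplacian sends $q^{-6}$ to $36q^{-8}-96q_z^2q^{-10}$ instead of $30q^{-8}$.)

Expand $e^{\tilde w}$ and average over the $d$-dimensional Maxwell weight $e^{-\beta p^2}$. This defines

$$\langle e^{\tilde w}\rangle_p=e^{-\beta u}\sum_k\kappa^k\omega_k(q),\qquad Y_{d,k}=\int d^dq\,[e^{-\beta u}\omega_k-\delta_{k0}]. \tag{2.3}$$

Each $\omega_k$ is a polynomial in $L$ and $1/q$. For $k\ge1$ the integrals follow from

$$\int_0^\infty\! dq\,q^{-n}e^{-\beta u}=\frac1{12}\sum_{j\ge0}\frac{(4\beta)^{j/2-(n-1)/12}}{j!}\,\Gamma\Big(\frac{n-1}{12}+\frac j2\Big).$$

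Let $\chi=1$ for $^4$He, $\chi=-\frac12$ for $^3$He, and $\chi=0$ for Boltzmann statistics. The series to be summed is $\sum_kc_k\kappa^k$, with

$$\begin{gathered}
c_k=B^{(k)}+i\chi X^{(k)},\qquad B^{(k)}=-\tfrac12Y_{3,k},\qquad X^{(0)}=0,\\
X^{(k)}=-4\pi\beta\int_0^\infty\frac{t\,dt}{\cosh\pi t}\;Y_{1,k-1}\Big|_{L=-t^2-1/4}.
\end{gathered}\tag{2.4}$$

The $B^{(k)}$ are the usual Wigner-Kirkwood coefficients. For example,

$$\omega_1=\frac{\beta^3u'^2}{12}-\frac{\beta^2\nabla^2u}{6}-\frac{\beta L}{q^2}$$

gives the known $B^{(1)}=(\pi\beta^3/6)\int dq\,q^2e^{-\beta u}u'^2$. The $X^{(k)}$ will supply the exchange term.

### C. Second Virial Coefficient

Let $b_t$, $0\le t\le1$, be a standard $d$-dimensional Brownian bridge, and define

$$f(\tau)=\exp\Big\{-\int_0^1\! dt\,\Big[\beta u(|{\bf q}+\tau b_t|)+\frac{\tau^2L}{2|{\bf q}+\tau b_t|^2}\Big]\Big\}-1,\qquad Y_d=\int d^dq\,\langle f(\tau)\rangle. \tag{2.5}$$

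For $d=1$ the exponential is set to zero if the path reaches the origin, and $\nu$ may be complex with $|\arg\nu|\le\pi/4$. By the Feynman-Kac formula, $A^{-d/2}\langle f+1\rangle$ is the diagonal of $e^{-\beta H}$.

For $d=1$ and $u=0$ that diagonal is $(q/\tau^2)e^{-q^2/\tau^2}I_\nu(q^2/\tau^2)$. Its excess over $A^{-1/2}$ integrates to $-\nu/2$. Hence the change in the partial wave trace due to $u$ is

$$Z(\nu)=A^{-1/2}Y_1+\nu/2. \tag{2.6}$$

The exact second virial coefficient has the standard form (Beth and Uhlenbeck 1937)

$$B_2=-\frac{A^{3/2}}2\Big[\frac\chi8+\sum_{\ell\ge0}(2\ell+1)\big(1+\chi(-1)^\ell\big)Z(\ell+\tfrac12)\Big]. \tag{2.7}$$

Its value at $\chi=0$ is the direct part, $B_{\rm dir}=-Y_3/2$.

The Taylor coefficients of $\langle f\rangle$ in $\tau$ are those of Eq. (2.3). Indeed, order by order in $\sqrt\kappa$, Eq. (2.1) is solved by

$$e^{\tilde w}=\Big\langle\exp\Big\{-\int_0^\beta ds\,(u+\kappa Lq^{-2})\big({\bf q}+\sqrt{2\kappa}\,{\bf W}_s+2i\sqrt\kappa\,{\bf p}s\big)\Big\}\Big\rangle,$$

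where ${\bf W}_s$ is Brownian motion. The momentum average changes the covariance of the displacement from $2\kappa\min(s,s')$ to $2\kappa[\min(s,s')-ss'/\beta]$, which is that of the bridge.

### D. Bounds on the Series

We show that for $0<\tau\le1$ and $|\arg\nu|\le\pi/4$,

$$|Y_{d,k}|\le Ce^{2|\nu|}(130\beta^{5/6})^k\,\Gamma(1+7k/6), \tag{2.8}$$

$$\Big|Y_d-\sum_{k<K}Y_{d,k}\kappa^k\Big|\le C^{K+1}e^{2|\nu|}\,\Gamma(1+7K/6)\,\kappa^K. \tag{2.9}$$

For $d=3$, read $|\nu|=0$. It suffices to treat $k,K\ge2$, since the lower terms are finite polynomials in $L$.

Fix a path and set $M^2=\sup|b_t|^2+1+|\nu|$. For complex $z$ with $|z|\le q/10M$,

$$({\bf q}+zb_t)^2=q^2(1+\zeta e^{i\phi})(1+\zeta e^{-i\phi}),$$

with $\phi$ real and $|\zeta|\le0.1$. Since $4(1.1)^{-12}\cos(12\arcsin0.1)>0.45$, we have ${\rm Re}\,u\ge0.4q^{-12}-C$ throughout this disc. The centrifugal term in Eq. (2.5) is at most $(1+|\nu|)/10$ in modulus. By Cauchy's inequality, the $n$th Taylor coefficient of $f+1$ is bounded by

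$$Ce^{|\nu|/10}(10M/q)^ne^{-0.4\beta q^{-12}}. \tag{2.10}$$

Odd orders average to zero. For $n=2k$, the position integral of $q^{-n}e^{-0.4\beta q^{-12}}$ is at most $C(0.4\beta)^{-k/6}\Gamma((2k-d)/12)$.

The maximum modulus of each component of the bridge exceeds $x$ with probability at most $2e^{-2x^2}$. Therefore

$$\langle M^{2k}\rangle\le k!\,1.8^{-k}\langle e^{1.8M^2}\rangle\le Ck!\,1.8^{-k}e^{1.8|\nu|}.$$

Now $k!\,\Gamma((2k-d)/12)\le12\,\Gamma(1+7k/6)$ and $200(0.4)^{-1/6}/1.8<130$. This proves Eq. (2.8).

For the remainder take $n=2K$, and let $T_n$ be the expression (2.10) multiplied by $(2\tau)^n$. If $q\ge20M\tau$, the Taylor remainder is at most $2T_n$. If $q<20M\tau$, the Taylor polynomial of $f+1$ is at most $2T_n$. In this second case the path stays within $21M\tau$ of the origin, and ${\rm Re}\,L\ge-\frac14$, so

$$|f(\tau)+1|\le Ce^{-3\beta(21M\tau)^{-12}}\le C^n\,\Gamma\Big(1+\frac{n-d}{12}\Big)(M\tau)^{n-d}.$$

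That region has volume $C(M\tau)^d$. Integrating and averaging as before proves Eq. (2.9).

### E. Jost Function

#### 1. Trace formula

In the radial equation $(H+s)\psi=0$ put $q=(4/s)^{1/12}e^x$ and $\psi=q^{1/2}y$. Then $y''=Qy$, where

$$\begin{gathered}
Q=\nu^2+\lambda^2[V(x)-ge^{-4x}],\qquad V=e^{-10x}+e^{2x},\\
\lambda=4^{1/12}s^{5/12}\kappa^{-1/2},\qquad g=2s^{-1/2}.
\end{gathered}\tag{2.11}$$

Write $x=x_{\rm r}+ix_{\rm i}$, $\vartheta=\arg\lambda$, $\mu=\arg\nu$ and $r=|\nu/\lambda|$. The recessive solutions at the two irregular singular points are fixed by

$$\begin{aligned}
y_{\rm L}&\sim(\lambda e^{-5x})^{-1/2}e^{-\lambda e^{-5x}/5},&&x_{\rm r}\to-\infty,\quad|\vartheta-5x_{\rm i}|<\pi/2,\\
y_{\rm R}&\sim(\lambda e^{x})^{-1/2}e^{-\lambda e^{x}},&&x_{\rm r}\to+\infty,\quad|\vartheta+x_{\rm i}|<\pi/2.
\end{aligned}$$

They are holomorphic in $\ln\lambda$, $g$ and $\nu^2$, and so is the Wronskian $D=y_{\rm L}'y_{\rm R}-y_{\rm L}y_{\rm R}'$.

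Take $\kappa>0$, $\nu\ge\frac12$ and $s>1$. The diagonal Green function is $qy_{\rm L}y_{\rm R}/\kappa D$. With $s$ derivatives taken at fixed $q$,

$$(y_{\rm R}\partial_sy_{\rm L}'-y_{\rm R}'\partial_sy_{\rm L})'=q^2y_{\rm L}y_{\rm R}/\kappa .$$

The normalization of $y_{\rm L}$ does not involve $s$, because $\lambda e^{-5x}=2\kappa^{-1/2}q^{-5}$. The integral of the Green function from $0$ to large $q$ is thus $\partial_s\ln D+q/(2\sqrt{\kappa s})+o(1)$. Since $1/(2\sqrt{\kappa s})$ is the Laplace transform of $A^{-1/2}$, Eq. (2.6) gives the usual trace formula in the form

$$\int_0^\infty d\beta\,e^{-\beta s}\beta Z(\nu)=R\equiv-\partial_s^2\ln D+\frac{\nu}{2s^2}. \tag{2.12}$$

Now allow $s$, $\kappa$ and $\nu$ to be complex. Let $\Omega$ be the open set of $(\vartheta,\mu)$ with $|\mu|<\pi/2$ and either

- (i) $|\vartheta|<\pi/2$ and $|\vartheta-\mu|<\pi/2$, or
- (ii) $\pi/2\le\vartheta<5\pi/6$ and $\mu>\vartheta-\pi/3$.

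The rest of this subsection proves the following estimate. *On each compact subset of $\Omega$ there is a $C$ such that $|s|\ge C(1+|\kappa|^{6/5})$ implies $D\ne0$ and*

$$|R|\le C|\lambda|\,|s|^{-2}(1+r)^{-5/2}. \tag{2.13}$$

The condition on $s$ makes $|\lambda|$ large and $|g|$ small. By compactness it is enough to work near one point of $\Omega$.

#### 2. Integration path

We need a path with horizontal ends that avoids the zeros of $V$. With $\alpha=\arg dx$ and $\varphi=\vartheta+\frac12\arg V$, it must satisfy

$$|\varphi-\mu|,\quad|\varphi+\alpha|,\quad|\mu+\alpha|\ \le\ \pi/2-c. \tag{2.14}$$

In case (i) the real axis serves. In case (ii) take a small $\delta>0$ and the polygon through

$$x_1=-\delta+i\pi/12,\qquad x_2=\delta-i\pi/12,\qquad x_3=\delta-i\pi/3 .$$

| Piece | $\alpha$ | $\arg V$ |
|---|---|---|
| $-\infty+i\pi/12$ to $x_1$ | $0$ | $-5\pi/6$ |
| $x_1$ to $x_2$ | $-\pi/2+O(\delta)$ | in $[-5\pi/6,\pi/3]$ |
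| $x_2$ to $x_3$ | $-\pi/2$ | in $(-\pi,\pi/3]$ |
| $x_3$ to $\infty-i\pi/3$ | $0$ | $-2\pi/3$ |

The first and last rows follow by substitution. For the second, $V=2e^{-4x}\cosh6x$, and $x_{\rm r}x_{\rm i}\le0$ gives $\arg\cosh6x\in[-\pi/2,0]$.

For the third, $\arg V=2x_{\rm i}+{\rm Arg}(1+e^{-12x})$ with $|e^{-12x}|<1$, so the last term lies in $(-\pi/2,\pi/2)$. This gives the upper bound, and also the lower bound when $x_{\rm i}\ge-\pi/4$. For $x_{\rm i}<-\pi/4$ the last term is at least $-6x_{\rm i}-2\pi$, whence $\arg V\ge-4x_{\rm i}-2\pi>-\pi$.

Thus $\vartheta-\pi/2<\varphi\le\vartheta+\pi/6$ everywhere, and $\varphi\in(0,\pi/2)$ on the horizontal pieces. With $\vartheta-\pi/3<\mu<\pi/2\le\vartheta<5\pi/6$, Eq. (2.14) follows for small $\delta$. The ends lie in the strips that define $y_{\rm L}$ and $y_{\rm R}$.

The inequalities (2.14) persist for nearby angles and for small $g$. The first prevents cancellation between the two terms of $Q$, and it places the phase of $P=\sqrt Q$ between $\mu$ and $\varphi$, up to $O(g)$. Therefore

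$$|P|\asymp|\lambda|(r+e^{-5x_{\rm r}}+e^{x_{\rm r}}),\qquad{\rm Re}(P\,dx)\ge c|P||dx|, \tag{2.15}$$

where $\asymp$ means equality within constant factors.

For the free problem let $P_0=(\nu^2+\lambda^2e^{2x})^{1/2}$. The phase $\vartheta+x_{\rm i}$ lies in the same range as $\varphi$, so $|P_0|\asymp|\lambda|(r+e^{x_{\rm r}})$. Both modulus estimates hold in a neighborhood of the path of fixed width, and hence control $x$ derivatives as well.

Replacing $s$ by $\varsigma s$ at fixed $q$ multiplies the term $\lambda^2e^{2x}$ by $\varsigma$. All of the above holds uniformly for $|\varsigma-1|\le c$.

#### 3. Uniform estimate

Define

$$S=P-\tfrac12P^{-1/2}(P^{-1/2})''=P\,[1+O(P^{-2})].$$

The functions $S^{-1/2}\exp(\pm\int S\,dx)$ solve $y''=(Q+E)y$, where

$$E=(S-P)^2+S^{1/2}(S^{-1/2})''-P^{1/2}(P^{-1/2})''=O(P^{-2}).$$

By Eq. (2.15), ${\rm Re}\int S\,dx$ increases along the path. On such a path the Liouville-Green theorem (Olver 1974, Ch. 6, Theorem 11.1) applies. It states that each recessive solution is the corresponding function times $1+\epsilon$, with $|\epsilon|$ and $|\epsilon'/S|$ at most $\exp\int|E/S||dx|-1$. Here

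$$\int|E/S||dx|\le C\int|P|^{-3}|dx|\le C|\lambda|^{-3}(1+r)^{-5/2}.$$

Forming the Wronskian shows that $D\neq0$ and

$$\ln\frac D2=\Phi+O\big(|\lambda|^{-3}(1+r)^{-5/2}\big),\qquad\Phi=\int dx\,\big[S-\lambda e^{-5x}-\sqrt\varsigma\,\lambda e^x\big]. \tag{2.16}$$

We need $s^2R=-\partial_\varsigma^2[\ln D+\frac\nu2\ln\varsigma]$ at $\varsigma=1$. By Cauchy's inequality in $\varsigma$, the error term in Eq. (2.16) obeys Eq. (2.13). For $r\le1$ so does the rest, because then $\Phi$ and $\nu$ are $O(\lambda)$.

For $r\ge1$ let $S_0$ be built from $P_0$ as $S$ is from $P$. On functions of $\varsigma e^{2x}$ one has $\partial_\varsigma=(2\varsigma)^{-1}\partial_x$. Hence $\int dx\,\partial_\varsigma(S_0-\sqrt\varsigma\lambda e^x)=-\nu/2\varsigma$, and

$$\partial_\varsigma^2\Big[\Phi+\frac\nu2\ln\varsigma\Big]=\int dx\,\partial_\varsigma^2(S-S_0).$$

Each of $\partial_\varsigma^2S$ and $\partial_\varsigma^2S_0$ is at most $C|\lambda|e^{4x_{\rm r}}(r^2+e^{2x_{\rm r}})^{-3/2}$ in modulus. So the part of the path with $x_{\rm r}\le C$ contributes $O(\lambda r^{-3})$.

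On the remaining part, $Q/P_0^2-1$ is small and of order $e^{-4x_{\rm r}}/(r^2+e^{2x_{\rm r}})$, and the difference gains this factor. The integrand is then at most $C|\lambda|r^{-3}e^{-2x_{\rm r}}$. This completes the proof of Eq. (2.13).

### F. Sum over Angular Momentum

#### 1. Real $\kappa$

Let the contour $\mathcal C$ come in along $\arg s=-\pi/2-\eta$, follow the arc $|s|=C(1+|\kappa|^{6/5})$ through the positive axis, and leave along $\arg s=\pi/2+\eta$. Here $\eta>0$ is small. Inverting Eq. (2.12) gives

$$Z(\nu)=\frac1{2\pi i\beta}\int_{\mathcal C}ds\,e^{\beta s}R. \tag{2.17}$$

For $\kappa>0$ one has $|\vartheta|\le5\pi/24+5\eta/12$ on $\mathcal C$. Equation (2.17) therefore extends analytically to $0\le\mu\le\pi/4$, and $Z=O(|\nu|^{-5/2})$ there.

Define

$$h_0=-1-i\tan\pi\nu,\qquad h=h_0-i\chi\sec\pi\nu .$$

With $\nu$ integrals taken along the ray $\mu=\pi/4$, put

$$G=\int d\nu\,2\nu(1+h)Z,\qquad F(\kappa)=-\frac{A^{3/2}}2\Big[G-\int d\nu\,\nu^2h\Big]. \tag{2.18}$$

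In $G$, lower the ray onto the real axis, passing above the poles. The integrand is imaginary there, so ${\rm Re}\,G$ comes only from the half residues. These give exactly the sum in Eq. (2.7).

In the other integral, raise the ray to $\nu=it$, where $h=-2/(e^{2\pi t}+1)-i\chi/\cosh\pi t$. This gives

$$\int d\nu\,\nu^2h=-\frac\chi8+iJ,\qquad J=\int_0^\infty\frac{2t^2\,dt}{e^{2\pi t}+1}>0.$$

Consequently

$$B_2={\rm Re}\,F(\kappa),\qquad\kappa>0. \tag{2.19}$$

The integral $\int d\nu\,2\nu Z$ is real. Equations (2.6) and (2.19) thus yield

$$F=B_{\rm dir}-iA\,{\rm Im}\!\int d\nu\,\nu Y_1h_0+i\chi A\int d\nu\,\nu Y_1\sec\pi\nu. \tag{2.20}$$

Both kernels are $O(e^{-\pi|\nu|/\sqrt2})$, and $\pi/\sqrt2>2$, so Eqs. (2.8) and (2.9) may be integrated against them. Each $Y_{1,k}$ is a real polynomial in $\nu^2$, and its integrals can be turned to $\nu=it$. Those with $h_0$ are real and drop out. Those with $\sec\pi\nu$ give the $X^{(k)}$. Hence

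$$|c_k|\le C(130\beta^{5/6})^k\,\Gamma(1+7k/6), \tag{2.21}$$

and for small $\kappa>0$ and all $K$,

$$\Big|F-\sum_{k<K}c_k\kappa^k\Big|\le C^{K+1}\Gamma(1+7K/6)|\kappa|^K. \tag{2.22}$$

#### 2. Complex $\kappa$

By Eq. (2.17),

$$G=\frac1{2\pi i\beta}\int_{\mathcal C}ds\,e^{\beta s}\int_0^{\infty e^{i\mu}}d\nu\,2\nu(1+h)R.$$

For each $\vartheta\in(-\pi/2,5\pi/6)$, the $\mu>0$ with $(\vartheta,\mu)\in\Omega$ form a nonempty interval. On these rays $h$ is bounded. By Eq. (2.13) and Cauchy's theorem, the inner integral does not depend on which $\mu$ is chosen. It is holomorphic in $s$ and $\kappa$, and bounded by

$$C|\lambda|^3|s|^{-2}\le C|\kappa|^{-3/2}|s|^{-3/4}.$$

Since $\vartheta=\frac5{12}\arg s-\frac12\arg\kappa$ and $\eta$ is arbitrarily small, $F$ continues holomorphically to the infinite sector

$$-\frac{5\pi}4<\arg\kappa<\frac{7\pi}{12},\qquad\text{with}\quad|F|\le Ce^{C|\kappa|^{6/5}} \tag{2.23}$$

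on each closed subsector.

The opening of this sector, $11\pi/6$, exceeds the $7\pi/6$ required for the series to determine $F$. Case (i) alone would reach only the borderline value, which is why the bent path is needed.

## III. Results

### A. Borel Sum

Two published theorems are used.

1. Suppose that a bounded holomorphic function on a sector obeys Eq. (2.22) along one interior ray. Then it obeys such a bound on every proper subsector (Fruchard and Zhang 1999).

2. Suppose that Eq. (2.22) holds in a sector of opening greater than $7\pi/6$, bisected by $\arg\kappa=\phi$. Then
$$\hat F(\xi)=\sum_{k\ge0}\frac{c_k\,\xi^k}{\Gamma(1+7k/6)} \tag{3.1}$$
continues analytically to a sector about $\arg\xi=\phi$. There it is given by the Hankel integral
$$\hat F(t^{7/6})=\frac1{2\pi i}\int\frac{dz}z\,e^{zt}F(z^{-7/6}),$$
taken along the rays $\arg(zt)=\pm(\pi/2+\eta)$ joined by an arc. For small $\kappa$ with $|\arg\kappa-\phi|<7\pi/12$, one has $F=\int dt\,e^{-t}\hat F(\kappa t^{7/6})$ along the ray on which $\arg(\kappa t^{7/6})=\phi$ (Balser 1994, Chs. 2 and 3).

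By Eqs. (2.22) and (2.23), these apply for every $\phi\in(-2\pi/3,0)$. For $|t|\ge1$ choose the arc $|z|=|t|^{-5/12}$. Equation (2.23) then gives

$$|\hat F(\xi)|\le Ce^{C|\xi|^{1/2}}$$

on closed subsectors of $-2\pi/3<\arg\xi<0$.

With this growth the Laplace integral converges for all $\kappa>0$, and it equals $F$ by analytic continuation. Taking $\phi=-\pi/3$ and using Eq. (2.19) gives the first result.

**For every temperature, every $\kappa>0$, and each statistics,**

$$B_2={\rm Re}\int_0^{\infty e^{-2\pi i/7}}dt\,e^{-t}\,\hat F(\kappa t^{7/6}). \tag{3.2}$$

The real coefficients $B^{(k)}$ give the direct part. The imaginary coefficients $i\chi X^{(k)}$ contribute nothing to the real part at any finite order, yet their sum gives the whole exchange term.

### B. Convergent Series

The analytic continuation in Eq. (3.2) can be carried out explicitly. Choose any $\rho>0$ no larger than one third of the radius of convergence of Eq. (3.1). By Eq. (2.21), $\rho=\beta^{-5/6}/400$ is always allowed. Define $a_n$ by

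$$\sum_{n\ge0}a_nv^n=\sum_{k\ge0}\frac{c_k\,(\rho e^{-i\pi/3})^k}{\Gamma(1+7k/6)}\Big(\sqrt{\frac{1+v}{1-v}}-1\Big)^k. \tag{3.3}$$

Each $a_n$ is a finite linear combination of $c_0,\ldots,c_n$. Also define

$$J_n=e^{-2\pi i/7}\int_0^\infty dt\,\exp(-e^{-2\pi i/7}t)\,\bigg[\frac{(1+\kappa t^{7/6}/\rho)^2-1}{(1+\kappa t^{7/6}/\rho)^2+1}\bigg]^n, \tag{3.4}$$

which depends only on $n$ and $\kappa/\rho$.

Put $\zeta=\xi e^{i\pi/3}$. The substitution in Eq. (3.3) maps $|v|<1$ onto the sector $|\arg(\zeta+\rho)|<\pi/4$. The edges of this sector cross the rays $\arg\zeta=\pm\pi/3$ at

$$|\zeta|=\rho\,\frac{\sin(\pi/4)}{\sin(\pi/12)}<2.8\rho .$$

The sector therefore lies in the union of the disc $|\zeta|\le2.8\rho$ and a closed subsector of $|\arg\zeta|<\pi/3$. So $\hat F$ is holomorphic in $|v|<1$, where it is bounded by $C\exp[C(1-|v|)^{-1/4}]$. Cauchy's inequality on $|v|=1-n^{-4/5}$ gives

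$$|a_n|\le Ce^{Cn^{1/5}}.$$

In Eq. (3.4) the bracket lies in $[0,1)$ and is at most $\exp[-c/(1+t^{7/3})]$. The exponential has modulus at most $e^{-0.6t}$. Splitting the integral at $t=n^{3/10}$ bounds the integral of the modulus by $Ce^{-cn^{3/10}}$.

Because $3/10>1/5$, Eq. (3.2) may be integrated term by term. This gives the main result.

**For every temperature, every $\kappa>0$, and each statistics,**

$$\Big|B_2-{\rm Re}\sum_{n=0}^{N}a_nJ_n\Big|\le Ce^{-cN^{3/10}}. \tag{3.5}$$

The constants depend on $\beta$, $\kappa$, $\rho$ and $\chi$, but not on $N$.

### C. Divergence of the Original Series

Some rearrangement is unavoidable, and the exponent $7/6$ is sharp.

**At no temperature does $|B^{(k)}|\le C^{k+1}\Gamma(1+\gamma k)$ hold for all $k$ with $0\le\gamma<7/6$.** In particular, $\sum_kB^{(k)}\kappa^k$ diverges for every $T$ and every $\kappa>0$.

To prove this, suppose that such a bound holds, and set $\chi=0$. Then $\hat F$ is entire, of finite order, and real on the real axis. By reflection, the bound $Ce^{C|\xi|^{1/2}}$ holds on both rays $\arg\xi=\pm\phi$, for any small $\phi>0$. For small enough $\phi$, the Phragmén-Lindelöf theorem extends it to the sector between them. The Laplace integral can then be turned onto the positive axis, so $F$ is real for all $\kappa>0$.

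On the other hand, Eq. (2.18) gives

$${\rm Im}\,F=\frac{A^{3/2}}2\Big[J-{\rm Im}\int d\nu\,2\nu h_0Z\Big]. \tag{3.6}$$

Since $J>0$, a contradiction follows if $Z\to0$ uniformly on the ray as $\kappa\to\infty$.

Put $q=\tau x$ in Eq. (2.5), and let $m=\min_t(x+b_t)$. For ${\rm Re}\,\nu^2\ge0$,

$$|Z|\le\frac1{\sqrt{2\pi}}\int_0^\infty dx\,\Big\langle\mathcal W\,\Big|e^{-\beta\int_0^1dt\,u(\tau[x+b_t])}-1\Big|\Big\rangle .$$

Here $\mathcal W=\exp[\frac18\int_0^1dt\,(x+b_t)^{-2}]$ if $m>0$, and $\mathcal W=0$ otherwise. The second factor tends to zero on every path with $m>0$. For $\tau\ge1$ it is at most $C\min(1,m^{-6})$.

The mean $\langle\mathcal W\rangle=\sqrt{2\pi}\,xe^{-x^2}I_0(x^2)$ is bounded, and equals $1+O(x^{-2})$ for large $x$. Since $\mathcal W\ge1$ when $m>0$, paths with $m<x/2$ contribute at most

$$\langle\mathcal W\rangle-{\rm Prob}(m\ge x/2)=O(x^{-2}).$$

The other paths contribute $O(x^{-6})$. Dominated convergence now gives $Z\to0$ uniformly, which completes the proof.

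## IV. Conclusion

For the second virial coefficient of Lennard-Jones helium, the limit of 65 K belongs to the truncation and not to the series. The unsummed series diverges at all temperatures. Its coefficients nevertheless fix $B_2$ exactly, exchange included, and Eq. (3.5) recovers it to any accuracy at any $T>0$.

No condition on the imaginary part of the commutation function enters the derivation. The restriction to $|{\rm Im}\,\tilde w|<\pi/2$ used by Attard (2026) is therefore not needed to obtain the exact second virial coefficient.

The results are analytic, and no numerical values have been computed. The guaranteed value of $\rho$ is crude, and I do not claim that Eq. (3.5) is faster than a phase shift calculation. The exact radius of convergence of Eq. (3.1) would give a better map.

The summation is proved after the position integral has been taken, and only for two atoms. Section II E relies on the separation into partial waves, so the higher virial coefficients and the weight for a many-body simulation remain open.
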